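\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Low}{\mathcal{L}}
\newcommand{\Top}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}

\title{Forbidding a Set Difference: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many subsets of an $n$-set can be chosen so that no difference $A\setminus B$ is a single point? Leader and Long showed that the answer is at most $\frac{2+o(1)}{n}\midbin$. We derive their bound from an LYM-type inequality, which is proved by a few lines of induction. We also give a self-contained proof of their bound $\frac{C_k}{n^k}\midbin$ for a forbidden difference of size $k$. It avoids the Frankl--F\"uredi theorem and gives an explicit constant for large $n$.
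\end{abstract}

\section{Introduction}

An \emph{antichain} is a family $\A\subset\mathcal P[n]$ in which $|A\setminus B|\neq 0$ for all distinct $A,B\in\A$. By Sperner's theorem \cite{sper}, it has at most $\midbin$ members. The LYM inequality (see \cite{bol,lub}) says more: the \emph{weight}
\begin{equation*}
 w(\A)=\sum_{A\in\A}\binom{n}{|A|}^{-1}
\end{equation*}
of an antichain is at most $1$. This implies Sperner's theorem because every family satisfies
\begin{equation}\label{sizeweight}
 |\A|\leq w(\A)\midbin .
\end{equation}

Following a question of Kalai on `tilted' versions of the antichain condition, Leader and Long \cite{tilted} asked what happens when the forbidden value of $|A\setminus B|$ is $1$ rather than $0$. Two sets of equal size that differ by one swap have different sums modulo $n$, so some residue class of the middle layer is an example of size at least $\frac1n\midbin$. (This is the constant weight code of Graham and Sloane \cite{gs}.) After an upper bound of order $2^n/n$ in \cite{tilted}, they came within a factor of $2$ of this example in \cite{ll}.

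\begin{thm}[\cite{ll}]\label{one}
If $\A\subset\mathcal P[n]$ has no members $A,B$ with $|A\setminus B|=1$, then $|\A|\leq\frac{2+o(1)}{n}\midbin$.
\end{thm}

The proof in \cite{ll}, the only one we know of, builds about $n/2$ partial chains from a random permutation. At most one of these chains meets $\A$, but it may do so many times. One therefore counts only first meetings, and shows by a conditional probability estimate that this loses little. In Section 2 we replace all of this by an induction, which shows that if the members of $\A$ have sizes between $1$ and $r<n$, then $w(\A)\leq 1/(n-r)$. Theorem \ref{one} is the case in which $r$ is a little above $n/2$.

Leader and Long also found the order of magnitude for any fixed forbidden size.

\begin{thm}[\cite{ll}]\label{general}
For each $k\geq1$ there is a constant $C_k$ such that if $\A\subset\mathcal P[n]$ has no members $A,B$ with $|A\setminus B|=k$, then $|\A|\leq\frac{C_k}{n^k}\midbin$.
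\end{thm}

Their proof uses the Erd\H{o}s--Ko--Rado theorem and a deep theorem of Frankl and F\"uredi \cite{ff} on forbidden intersections. In Section 3 we give a proof that needs neither, and which shows that $C_k$ may be replaced by $k(20k)^k+o(1)$ as $n\to\infty$. Sections 2 and 3 are independent.

We write $[n]=\{1,\ldots,n\}$, and $\mathcal P[n]$ and $[n]^{(t)}$ for the families of all subsets and of all $t$-subsets of $[n]$. We put $(t)_k=t(t-1)\cdots(t-k+1)$. The weight of a family is always computed in its own ground set. As in \cite{ll}, we discard sets far from the middle layer using Chernoff's inequality \cite[Appendix A]{as}: for every fixed $k$,
\begin{equation}\label{tail}
 \sum_{|i-n/2|>n^{2/3}}\binom ni\leq 2^{n+1}e^{-2n^{1/3}}=o\left(\frac1{n^k}\midbin\right).
\end{equation}

\section{Proof of Theorem \ref{one}}

We pass to the sets containing a given point, and average over that point. This is the recursion behind Johnson's bound for constant weight codes \cite{john}; induction by removing a point also underlies Bollob\'as's proof of his inequality \cite{bol}. The averaging fails only when the family contains a singleton. Our observation is that in this case every member contains the same point, so no averaging is needed.

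\begin{lem}\label{lym}
Let $0\leq r<n$. Let $\A\subset\mathcal P[n]$ consist of non-empty sets of size at most $r$, with $|A\setminus B|\neq1$ for all $A,B\in\A$. Then $w(\A)\leq\frac1{n-r}$.
\end{lem}

\begin{proof}
We use induction on $r$. If $r=0$ then $\A$ is empty, so let $r\geq1$. For $x\in[n]$, the family
\begin{equation*}
 \A_x=\{A\setminus\{x\}: x\in A\in\A,\ |A|\geq2\}
\end{equation*}
on the ground set $[n]\setminus\{x\}$ satisfies the hypotheses with $n-1$ and $r-1$ in place of $n$ and $r$. Hence $w(\A_x)\leq\frac1{n-r}$. Since $\binom na=\frac na\binom{n-1}{a-1}$, the weight of $A$ in $\A$ is $|A|/n$ times the weight of $A\setminus\{x\}$ in $\A_x$.

If $\A$ contains no singleton, then each $A\in\A$ contributes to exactly $|A|$ of the families $\A_x$, and so
\begin{equation*}
 w(\A)=\frac1n\sum_{x\in[n]}w(\A_x)\leq\frac1{n-r}.
\end{equation*}
If $\{x\}\in\A$, then every $B\in\A$ contains $x$, as otherwise $|\{x\}\setminus B|=1$. So
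\begin{equation*}
 w(\A)\leq\frac1n+\frac rn\,w(\A_x)\leq\frac1n+\frac{r}{n(n-r)}=\frac1{n-r}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Let $n$ be large and put $r=\lfloor n/2+n^{2/3}\rfloor$. By Lemma \ref{lym} and (\ref{sizeweight}), at most $\frac1{n-r}\midbin=\frac{2+o(1)}n\midbin$ members of $\A$ have size between $1$ and $r$. By (\ref{tail}), there are only $o\big(\frac1n\midbin\big)$ others.
\end{proof}

\section{Proof of Theorem \ref{general}}

Call a family \emph{$k$-free} if it has no members $A,B$ with $|A|\leq|B|$ and $|A\setminus B|=k$. The family in Theorem \ref{general} is certainly $k$-free. We will push it into a single layer, losing little weight, and then bound that layer using eigenvalues.

The first lemma is an inductive form of the chain argument in \cite{ll}. The idea of moving $k$ layers at a time, and the intersecting family that appears in the proof, both come from there.

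\begin{lem}\label{merge}
Let $k\leq r<n$, and let $\A\subset\mathcal P[n]$ be a $k$-free family whose members have size $r$ or size at most $r-k$. Then there is a $k$-free family $\A'$ on $n-k$ points with
\begin{equation*}
 w(\A')\geq\Big(1-\frac{k^2}{n-r}\Big)w(\A),
\end{equation*}
each member of which either has size $r-k$ or is a smaller member of $\A$.
\end{lem}

\begin{proof}
Choose $K\in[n]^{(k)}$ uniformly at random, and define two families on $[n]\setminus K$ by
\begin{equation*}
 \Low=\{A\in\A: |A|<r,\ A\cap K=\emptyset\},\qquad
 \Top=\{A\setminus K: K\subset A\in\A,\ |A|=r\}.
\end{equation*}
Both are $k$-free. If $A\in\Low$ and $B\in\Top$, then $|A|\leq|B|$ and $|A\setminus B|=|A\setminus(B\cup K)|\neq k$; when $|A|=|B|$, this also gives $|B\setminus A|\neq k$. Thus $\Low\cup\Top$ is $k$-free.

The weight of a family is the sum of its densities in the layers. If $B$ is a uniformly random $a$-subset of $[n]\setminus K$, then $B$ is uniform in $[n]^{(a)}$ and $B\cup K$ is uniform in $[n]^{(a+k)}$. Therefore
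\begin{equation*}
 \E\,w(\Low)+\E\,w(\Top)=w(\A).
\end{equation*}
Taking $a=r-k$, we also see that $\E\,w(\Low\cap\Top)$ is the probability that $B$ and $B\cup K$ both lie in $\A$. Condition on $B$. The sets $K$ with $B\cup K\in\A$ pairwise intersect, since $(B\cup K)\setminus(B\cup K')=K\setminus K'$. So they all meet one fixed $k$-set, which a random $k$-subset of $[n]\setminus B$ does with probability at most $k^2/(n-r)$. Hence
\begin{equation*}
 \E\,w(\Low\cap\Top)\leq\frac{k^2}{n-r}\,\mathbb P(B\in\A)\leq\frac{k^2}{n-r}\,w(\A).
\end{equation*}
It follows that $\A'=\Low\cup\Top$ has the required weight for some $K$.
\end{proof}

The second lemma takes the place of the Frankl--F\"uredi theorem, from which it follows by averaging if one ignores the constant. We prove it by the method of Delsarte \cite{del} and Hoffman (see \cite{hae}), using the standard recurrence for the distance matrices of the Johnson graph. For another use of this method on a forbidden intersection, see Cherkashin \cite{cher}.

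\begin{lem}\label{layer}
Let $s,t\geq k$ and $m=s+t$. Every $k$-free family $\F\subset[m]^{(t)}$ satisfies
\begin{equation*}
 w(\F)\leq\frac{(5km)^k}{(s)_k(t)_k}.
\end{equation*}
\end{lem}

\begin{proof}
Let $M_i$ be the symmetric matrix indexed by $[m]^{(t)}$ whose $(A,B)$ entry is $1$ if $|A\setminus B|=i$ and $0$ otherwise. Suppose that $|A\setminus B|=j$. Of the $st$ ways to swap a point of $A$ for a point outside $A$, exactly $j^2$ decrease $|A\setminus B|$ by one, $(s-j)(t-j)$ increase it by one, and the other $j(m-2j)$ preserve it. So for $1\leq i<k$,
\begin{equation*}
 M_1M_i=(i+1)^2M_{i+1}+i(m-2i)M_i+(s-i+1)(t-i+1)M_{i-1}.
\end{equation*}
It follows that $(i!)^2M_i=m^ip_i(M_1/m)$ for $0\leq i\leq k$, where $p_0(x)=1$, $p_1(x)=x$ and
\begin{equation*}
 p_{i+1}(x)=(x-a_i)p_i(x)-b_ip_{i-1}(x),
\end{equation*}
with
\begin{equation*}
 a_i=\frac{i(m-2i)}m\in[0,k],\qquad b_i=\frac{i^2(s-i+1)(t-i+1)}{m^2}\in[0,k^2].
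\end{equation*}
If $|x|\leq3k$, then $|p_{i+1}|\leq4k|p_i|+k^2|p_{i-1}|$, so $|p_i|\leq(5k)^i$ by induction. If $x\geq3k$, then $p_i\geq kp_{i-1}>0$ by induction, the step being $p_{i+1}\geq2kp_i-k^2p_{i-1}\geq kp_i$. In particular, $p_k(x)\geq-(5k)^k$ for all $x\geq-1$.

The $(A,B)$ entry of $M_1+tI$ counts the $(t-1)$-sets contained in both $A$ and $B$. This is therefore a Gram matrix, and so the eigenvalues of $M_1/m$ are at least $-1$. Consequently the eigenvalues of $N=(k!)^2M_k$ are at least $-(5km)^k$.

Each row of $N$ has sum $d=(s)_k(t)_k$. Let $f$ be the indicator vector of $\F$, and put $\delta=w(\F)$ and $g=f-\delta\mathbf 1$. Since $\F$ is $k$-free, $f^TNf=0$. Hence
\begin{equation*}
 -\delta d|\F|=g^TNg\geq-(5km)^kg^Tg\geq-(5km)^k|\F|,
\end{equation*}
and so $\delta\leq(5km)^k/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $n$ is large in terms of $k$, since finitely many values of $n$ can be absorbed into $C_k$. By (\ref{tail}), we may discard the members of $\A$ whose size is not within $n^{2/3}$ of $n/2$. Split the rest into $k$ classes according to their size modulo $k$.

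Let $\B$ be a non-empty class, with smallest set size $t$ and largest set size $r$, and put $s=n-r$. Then $s$ and $t$ are both $(\frac12+o(1))n$. Apply Lemma \ref{merge} a total of $h=(r-t)/k\leq2n^{2/3}$ times. Each application lowers both $n$ and $r$ by $k$, so their difference remains $s$. We end with a $k$-free family $\F$ of $t$-sets on $s+t$ points, and Lemma \ref{layer} gives
\begin{equation*}
 w(\B)\leq\Big(1-\frac{k^2}s\Big)^{-h}w(\F)\leq(1+o(1))\frac{(5kn)^k}{(n/2)^{2k}}=\frac{(20k)^k+o(1)}{n^k}.
\end{equation*}
Summing over the classes and using (\ref{sizeweight}), we obtain
\begin{equation*}
 |\A|\leq\frac{k(20k)^k+o(1)}{n^k}\midbin.\qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}

There is little room to improve Lemma \ref{lym} in general. A Steiner system $S(r-1,r,n)$, when one exists, satisfies its hypotheses and has weight $1/(n-r+1)$.

Our argument does not decide whether the constant $2$ in Theorem \ref{one} can be lowered to $1$, as conjectured in \cite{tilted}. As Leader and Long point out in \cite{ll}, this is tied to the corresponding gap for families with no two members at Hamming distance $2$.

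\end{document}
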